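# Computable Bases by Way of Lattice Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor proved that the free model of Abstract Stone Duality (ASD) is equivalent to the category of computably based locally compact locales. We give a short proof from the axioms. It rests on two observations: the topology of every definable type is a retract of $\Sigma^{\mathbb N}$, and an equation in a variable of type $\Sigma^{\Sigma^{\mathbb N}}$ need only be tested on lattice polynomials. We also show how to import classical data whose consistency is true but not known to be provable, and give two examples that determine how the theorem must be read.

**Contents.** 1. Bases and matrices for locales. 2. The calculus and its models. 3. Testing on polynomials. 4. Homomorphisms and nuclei. 5. Each type has a basis. 6. Each abstract basis has a space. 7. Each abstract matrix has a map. 8. Comparing the two models.

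## Introduction

A *computable basis* describes a locally compact locale by a relation between numbers, whereas ASD describes it by a type in a $\lambda$-calculus. Taylor's theorem [Tay06, Theorem 17.5] says that the two descriptions yield equivalent categories. To prove it, one has to obtain

(a) a basis from a type (Section 5);

(b) a type from an abstract basis (Section 6); and

(c) a term from an abstract matrix (Section 7).

The original proof, the only published one known to us, constructs bases for products and iterated exponentials. It develops directed joins and commuting modal operators in order to recognise homomorphisms. It then builds a space from a basis and analyses its points to recover that basis.

None of these developments is needed here. For (a), we carry only a retraction through the induction on types, and make a basis once, at the end. For (b) and (c), we substitute a polynomial or a basic open for each higher-type variable. Every equation then becomes either finite lattice algebra or one of the given rules. Sections 3–7 and Theorem 8.1 contain the whole argument. We take definitions and several constructions from [Tay06], with credit where they occur, but assume none of its results.

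The statement needs care in two places.

(d) Computable data are programs up to provable equivalence, as stipulated in [Tay06, Definition 1.5]. The rules that they obey must be provable too.

(e) The relation on codes is the one supplied by a dual basis, as in Taylor's proof. It need not be the whole of the way-below relation $\ll$, although his Definition 2.3 literally asks for this.

Without either convention, the interpretation of ASD in locales fails to give an equivalence (Examples 8.4 and 8.5). Neither excludes any space or map. Bases in the literal sense are among ours, and provability can always be arranged by a computable change of codes (Proposition 8.2).

## 1. Bases and matrices for locales

**Definition 1.1.** A ***lattice of codes*** is $\mathbb N$ equipped with a preorder $\sqsubseteq$, least and greatest elements $0,1$, joins $+$ and meets $\star$, distributive up to the induced equivalence $\cong$. These symbols do not have their arithmetical meanings. A predicate $\xi$ on codes is an ***ideal*** if
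$$\xi0\Leftrightarrow\top,\qquad \xi(n+m)\Leftrightarrow\xi n\land\xi m,\qquad (n\sqsubseteq m)\land\xi m\Rightarrow\xi n.$$
A formula containing $\odot$ is asserted twice: once for $+$ and $\lor$, and once for $\star$ and $\land$.

**Definition 1.2.** Let $X$ be a locally compact locale, that is, one whose frame is a continuous lattice. A ***basis*** for $X$ consists of a lattice of codes, opens $\beta^n$, and Scott-open families $A_n$ of opens (the dual basis). Writing $A_n\phi$ for $\phi\in A_n$, we require that

- **(B1)** $\phi=\bigvee\{\beta^n\mid A_n\phi\}$ for each open $\phi$;
- **(B2)** $\beta$ be monotone and take $0,1,+,\star$ to $\bot,\top,\lor,\land$;
- **(B3)** $\lambda n.A_n\phi$ be an ideal for each $\phi$.

These are the lattice bases of [Tay06, §§6, 13]. Put $n\prec m\equiv A_n\beta^m$. The basis is ***computable*** if $+,\star$ are computable and $\sqsubseteq,\prec$ are recursively enumerable (r.e.).

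If $Y$ has a basis $(\gamma^m,D_m)$, the ***matrix*** of $f:X\to Y$ is the relation $A_n(f^*\gamma^m)$. The map is ***computably continuous*** if its matrix is r.e. Two bases for one locale are ***computably equivalent*** if the identity is computably continuous in both directions.

**Example 1.3.** Call a basis ***exact*** if $A_n\phi$ means $\beta^n\ll\phi$. The computable bases of [Tay06, Definition 2.3], with their codes numbered, are of this kind. For $\sqsubseteq$ one takes the least preorder satisfying Definition 1.1, which is r.e. The matrix of $f$ is then $\beta^n\ll f^*\gamma^m$, so the computable maps are also the ones defined there.

**Definition 1.4.** Take two lattices of codes, each with a binary relation $\prec$, and write $;$ for relational composition. A relation $\rho(n,m)$ from the first to the second is an ***abstract matrix*** if

- **(M1)** it is an ideal in $n$ and monotone in $m$;
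- **(M2)** ${\prec}\,;\rho=\rho=\rho\,;{\prec}$;
- **(M3)** $\rho(n,0)\Leftrightarrow n\prec0$, $\ \rho(n,1)\Leftrightarrow n\prec1$, and
$$\rho(n,s\odot t)\iff\exists pq.\ (n\prec p\odot q)\land\rho(p,s)\land\rho(q,t).$$

An ***abstract basis*** is a lattice of codes with a relation $\prec$ that is an abstract matrix from this structure to itself.

**Remark 1.5.** These are the rules of [Tay06, Definitions 14.1 and 16.12], regrouped. Taylor always takes the least possible $\sqsubseteq$, and the reader may do so too. His rule for meets is
$$(n\prec m)\land(m\prec s)\land(m\prec t)\Rightarrow n\prec s\star t.$$
It follows from (M3) with $p=q=m$. Conversely, with $m=p\star q$ it gives one direction of (M3). The other comes from interpolating $n\prec k\prec s\star t$ and taking $p=q=k$.

**Definition 1.6.** A *program* is a term of the calculus of the next section. The category $\mathcal B$ of ***computably based locally compact locales*** is as follows.

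(a) An object is a locale with a computable basis, together with programs for $0,1,+,\star,\sqsubseteq,\prec$ that provably form an abstract basis.

(b) A morphism is a computably continuous map, together with a program for its matrix that is provably an abstract matrix. Provably equal programs give the same morphism.

(c) The identity has program $\prec$, and programs compose relationally.

That these data form a category will emerge in the proof of Theorem 8.1.

## 2. The calculus and its models

We recall the axioms of [Tay06, §§3–4] in the form in which we use them. A model has finite products and an object $\Sigma$ whose powers $\Sigma^X$ all exist. We reason in its $\lambda$-calculus, so terms may contain parameters.

**Notation 2.1.** Put $P\equiv\Sigma^{\mathbb N}$. For $\Phi:\Sigma^{\Sigma^W}$ and $\theta:W\to\Sigma^Z$, write
$$\Phi\langle\theta\rangle\equiv\lambda z.\,\Phi(\lambda w.\theta wz):\Sigma^Z.$$

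**Axiom 2.2.** The adjunction $\Sigma^{(-)}\dashv\Sigma^{(-)}$ is monadic. In symbolic form [Tay02a, Tay02b], with $\mathcal F$ a variable of type $\Sigma^{\Sigma^{\Sigma^Y}}$, this provides the following.

(a) If $G:\Sigma^Y\to\Sigma^X$ satisfies $G(\mathcal F\langle\mathrm{id}\rangle)=\mathcal F\langle G\rangle$, then $G=\Sigma^f$ for a unique $f:X\to Y$.

(b) If $E:\Sigma^Y\to\Sigma^Y$ satisfies $E(\mathcal F\langle\mathrm{id}\rangle)=E(\mathcal F\langle E\rangle)$, it is called a ***nucleus***. There is then an object $X=\{Y\mid E\}$ with maps $i:X\to Y$ and $I:\Sigma^X\to\Sigma^Y$ such that $\Sigma^iI=\mathrm{id}$ and $I\Sigma^i=E$.

**Axiom 2.3.** The object $\Sigma$ is a distributive lattice satisfying the Phoa principle $F\sigma\Leftrightarrow F\bot\lor(\sigma\land F\top)$. The object $\mathbb N$ has primitive recursion at all types, induction for equations, an equality predicate and an existential quantifier.

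Thus $\top,\bot,\land,\lor,=,\exists$ obey their usual logical rules, and maps between powers of $\Sigma$ are monotone [Tay00]. Connectives act pointwise on $\Sigma^X$. An implication $\sigma\Rightarrow\tau$ abbreviates the equation $\sigma\land\tau=\sigma$.

**Axiom 2.4** (Scott principle). Code finite lists bijectively by numbers. Write $\bar\ell\equiv\lambda n.(n\in\ell)$, and $\ell\subset\xi$ for the finite conjunction $\forall n\in\ell.\xi n$. Then, for $\Phi:\Sigma^P$ and $\xi:P$,
$$\Phi\xi\iff\exists\ell.\ (\ell\subset\xi)\land\Phi\bar\ell.$$
Taylor asserts this for every overt discrete object, but we use it only for $\mathbb N$.

**Remark 2.5.** The free model $\mathcal S$ has types generated from $\mathbf 1$ and $\mathbb N$ by $X\times Y$, $\Sigma^X$ and $\{Y\mid E\}$. Its morphisms are terms up to provable equality. Like [Tay06], we rely on two earlier facts about the meaning of terms.

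(a) The category $\mathbf{LKLoc}$ of locally compact locales is a model. Monadicity is [Tay02b, Theorem 3.11]. Here $\Sigma^X$ is the frame of $X$ with its Scott topology [Joh82, VII.4], $\mathbb N$ is discrete and $\exists$ is union. Hence there is an interpretation $[\![-]\!]:\mathcal S\to\mathbf{LKLoc}$.

(b) The terms of type $\Sigma$ with numerical free variables denote exactly the r.e. relations, and an index can be computed from the term. This comes from the syntactic elimination of the term formers of Axiom 2.2 ([Tay02b, §§9–11] and [Tay02a, §§8–11]). In particular, terms $\mathbb N^k\to\mathbb N$ denote computable functions.

These facts are used only in Section 8. Until then we work in an arbitrary model, except where $\mathcal S$ is named.

## 3. Testing on polynomials

**Definition 3.1.** A family $b^n:\Sigma^X$, indexed by $n:\mathbb N$, is ***dense*** if there are ***coefficients*** $a_n:\Sigma^{\Sigma^X}$ such that
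$$F\phi\iff\exists n.\ a_n\phi\land Fb^n\qquad(F:\Sigma^{\Sigma^X},\ \phi:\Sigma^X).$$

**Lemma 3.2** (Testing). *Let $(b^n)$ be dense, and let $t(\phi)$ and $u(\phi)$ be terms of type $\Sigma^Z$. If $t(b^n)=u(b^n)$, with $n$ a variable, then $t(\phi)=u(\phi)$.*

*Proof.* We have $t(\phi)z\Leftrightarrow\exists n.\,a_n\phi\land t(b^n)z$, and likewise for $u$. ∎

Since parameters are allowed, several variables may be tested one after another.

**Lemma 3.3.** *If $r:P\to\Sigma^X$ and $s:\Sigma^X\to P$ satisfy $rs=\mathrm{id}$, then the family $(r\bar\ell)$ is dense, with coefficients $\ell\subset s\phi$.*

*Proof.* By Axiom 2.4, $F\phi\Leftrightarrow(Fr)(s\phi)\Leftrightarrow\exists\ell.\,(\ell\subset s\phi)\land F(r\bar\ell)$. ∎

**Notation 3.4.** A ***polynomial*** is a list $L$ of lists of numbers. Its value at a family $\theta$, either in $\Sigma^Z$ or in a lattice of codes, is
$$L(\theta)\equiv\bigvee_{\ell\in L}\ \bigwedge_{n\in\ell}\theta^n.$$
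Let $0$ be the empty list and $1$ the list containing only the empty list. Let $L+R$ be concatenation, and let $L\star R$ list the concatenations of a member of $L$ with a member of $R$. Put
$$L\sqsubseteq R\equiv\forall\ell\in L.\ \exists\ell'\in R.\ \ell'\subset\bar\ell.$$
This is the usual disjunctive normal form for the free distributive lattice. The polynomials form a lattice of codes. Evaluation $L\mapsto L(\theta)$ is monotone, because longer meets are smaller, and it preserves the four operations, by distributivity. For codes, this preservation is up to $\cong$. These elementary facts are list inductions, so they hold in the calculus.

In a lattice of codes, write $\operatorname{sum}\ell$ for the join of a list. Every code is equivalent to such a join, and for an ideal $\xi$ we have $(\ell\subset\xi)\Leftrightarrow\xi(\operatorname{sum}\ell)$.

Finally, put $\pi^n\equiv\lambda\xi.\xi n$ and $B^L\equiv L(\pi)$, both of type $\Sigma^P$. Then $B^L\langle\theta\rangle=L(\theta)$.

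**Lemma 3.5.**

(a) *$\Sigma^P$ is a retract of $P$.*

(b) *The family $(B^L)$ is dense, with coefficients $c_L\Phi\equiv\forall\ell\in L.\Phi\bar\ell$.*

(c) *For any family $u^L:\Sigma^Z$ that is monotone in $L$, there is a map $H:\Sigma^P\to\Sigma^Z$ with $HB^L=u^L$.*

*Proof.* Put $s\Phi\equiv\lambda\ell.\Phi\bar\ell$ and $r\zeta\equiv\lambda\xi.\exists\ell.\,(\ell\subset\xi)\land\zeta\ell$. Axiom 2.4 says that $rs=\mathrm{id}$. Since $r\bar L=B^L$, Lemma 3.3 gives (b). For (c), take $H\Phi\equiv\exists L.\,c_L\Phi\land u^L$ and note that $c_LB^R$ is the formula $L\sqsubseteq R$. ∎

**Remark 3.6.** This retraction is Scott's graph model [Sco76], which is also the source of the idea of treating types as retracts of $P$. Parts (a) and (b) appear in [Tay06, Lemma 8.9].

## 4. Homomorphisms and nuclei

A single substitution reduces both equations of Axiom 2.2 to lattice algebra.

**Proposition 4.1.** *Suppose that $\Sigma^Y$ has a dense family.*

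(a) *Any $G:\Sigma^Y\to\Sigma^X$ that preserves $\bot,\top,\lor,\land$ is $\Sigma^f$ for a unique $f:X\to Y$.*

(b) *Any $E:\Sigma^Y\to\Sigma^Y$ with $E(\phi\odot\psi)=E(E\phi\odot E\psi)$ is a nucleus.*

*Proof.* Let $(b^n)$ be dense, with coefficients $a_n$. Given $\mathcal F$, define
$$\Phi\equiv\lambda\xi.\,\mathcal F(\lambda\psi.\exists n.\,a_n\psi\land\xi n):\Sigma^P.$$
For any $K:\Sigma^Y\to\Sigma^Z$, density gives $K\psi z\Leftrightarrow\exists n.\,a_n\psi\land Kb^nz$. Hence $\mathcal F\langle K\rangle=\Phi\langle Kb\rangle$, where $Kb$ is the family $(Kb^n)$. The two equations to be proved therefore become
$$G(\Phi\langle b\rangle)=\Phi\langle Gb\rangle,\qquad E(\Phi\langle b\rangle)=E(\Phi\langle Eb\rangle).$$
We prove them for an arbitrary $\Phi$ by testing on $\Phi=B^L$, where they read
$$G(L(b))=L(Gb),\qquad E(L(b))=E(L(Eb)).$$
The first follows by list induction, as $G$ is a lattice homomorphism.

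For the second, the hypothesis makes the relation $E\phi=E\psi$ a congruence for $\land$ and $\lor$. With $\phi=\psi$ it also gives $E\phi=EE\phi$, so $b^n$ is congruent to $Eb^n$. By list induction, $L(b)$ is congruent to $L(Eb)$. ∎

**Remark 4.2.** These criteria are due to Taylor [Tay06, §10], who proves them separately, using his §§8–9. For a localic relative of (a), see [VT04].

## 5. Each type has a basis

**Definition 5.1.** A ***basis*** for an object $X$ of any model consists of a lattice of codes and families $\beta^n:\Sigma^X$ and $A_n:\Sigma^{\Sigma^X}$ satisfying (B1)–(B3), where (B1) is read as
$$\phi=\exists n.\ A_n\phi\land\beta^n.$$
Relations on codes are now maps to $\Sigma$, and Definition 1.4 is read in the same way. In $\mathbf{LKLoc}$ these are the notions of Section 1.

**Lemma 5.2.** *For every type $X$ of $\mathcal S$, the object $\Sigma^X$ is a retract of $P$.*

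*Proof.* Write $\lhd$ for "is a retract of", a relation that functors preserve. We have $\Sigma^{\mathbf 1}\lhd P$ and $\Sigma^{\mathbb N}=P$. If $\Sigma^X\lhd P$ and $\Sigma^Y\lhd P$, then
$$\Sigma^{\Sigma^X}\lhd\Sigma^P\lhd P,\qquad \Sigma^{\{Y\mid E\}}\lhd\Sigma^Y\lhd P,\qquad \Sigma^{X\times Y}\lhd\Sigma^{\mathbb N\times Y}\lhd\Sigma^{\mathbb N\times\mathbb N}\cong P.$$
The first chain uses Lemma 3.5(a), and the second uses Axiom 2.2(b). The third applies the given retractions to one variable at a time. ∎

**Proposition 5.3.** *Every type $X$ of $\mathcal S$ has a basis.*

*Proof.* Lemmas 5.2 and 3.3 give a dense family $(b^n)$ with coefficients $a_n$. Put $\Phi_\phi\equiv\lambda\xi.\exists n.\,a_n\phi\land\xi n$. Take the polynomials as codes, with
$$\beta^L\equiv L(b),\qquad A_L\phi\equiv c_L\Phi_\phi\iff\forall\ell\in L.\ \exists n\in\ell.\ a_n\phi.$$
Condition (B2) was noted in Notation 3.4, and (B3) can be read off from the last formula. For (B1), use the density of $(b^n)$ and then that of $(B^L)$:
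$$\phi=\Phi_\phi\langle b\rangle=\exists L.\ c_L\Phi_\phi\land B^L\langle b\rangle=\exists L.\ A_L\phi\land\beta^L.\qquad∎$$

## 6. Each abstract basis has a space

**Proposition 6.1.** *For every abstract basis there is an object $X$ with a basis on the same lattice of codes, such that $A_n\beta^m\Leftrightarrow n\prec m$.*

*Proof.* Write ${\downarrow}m\equiv\lambda n.(n\prec m)$, and let $|L|$ be the value of $L$ when each variable $n$ is read as the code $n$. By (M1), ${\downarrow}|L|$ is monotone in $L$. Using Lemma 3.5(c), define $H:\Sigma^P\to P$ and $J:P\to\Sigma^P$ by
$$HB^L={\downarrow}|L|,\qquad J\zeta\equiv\exists n.\ \zeta n\land\pi^n.$$
We claim that

1. $H\Phi$ is an ideal;
2. $H(\Phi\odot\Psi)n\Leftrightarrow\exists pq.\,(n\prec p\odot q)\land H\Phi p\land H\Psi q$;
3. $HJH\Phi=H\Phi$.

All three consist of equations, so it is enough to test them on $\Phi=B^L$ and $\Psi=B^R$. Then (1) is part of (M1). Likewise (2) is (M3), since $B^L\odot B^R=B^{L\odot R}$ and $|L\odot R|\cong|L|\odot|R|$.

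For (3), note that $J\bar\ell$ is the polynomial $\bigvee_{n\in\ell}\pi^n$, so $HJ\bar\ell={\downarrow}\operatorname{sum}\ell$. By Axiom 2.4, (M1) and (M2) in turn,
$$HJ({\downarrow}m)\,n\iff\exists\ell.\,(\ell\subset{\downarrow}m)\land(n\prec\operatorname{sum}\ell)\iff\exists k.\ n\prec k\prec m\iff n\prec m.$$
Taking $m=|L|$ proves the claim.

Now put $E\equiv JH$. By (3), $HE=H$, so (2) gives $H(E\Phi\odot E\Psi)=H(\Phi\odot\Psi)$. Applying $J$, we see from Proposition 4.1(b) that $E$ is a nucleus. Let $X\equiv\{P\mid E\}$, with $i$ and $I$ as in Axiom 2.2(b), and define
$$\beta^n\equiv\Sigma^i\pi^n,\qquad A_n\phi\equiv H(I\phi)n.$$
Condition (B3) holds by (1). Condition (B1) holds because
$$\exists n.\ A_n\phi\land\beta^n=\Sigma^iJHI\phi=\Sigma^iI\Sigma^iI\phi=\phi.$$
For any polynomial $L$ we have $L(\beta)=\Sigma^iB^L$, so
$$A_n(L(\beta))\iff HEB^Ln\iff n\prec|L|.$$
When $L$ is a single variable $m$, this says that $A_n\beta^m\Leftrightarrow n\prec m$. By (B1) and (M1) it follows that $\beta$ is monotone. It also follows that $L(\beta)$ and $\beta^{|L|}$ have the same expansion (B1), so they are equal. This gives (B2). ∎

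**Remark 6.2.** The map $E$ is Taylor's nucleus, and he too reduces its equations to polynomials [Tay06, Notation 14.2 and Lemma 14.3]. The saving comes from proving (1)–(3) for the factor $H$. This yields the nucleus and the basis together, and makes the study of points in his §15 unnecessary.

## 7. Each abstract matrix has a map

Let $X$ and $Y$ have bases $(\beta^n,A_n)$ and $(\gamma^m,D_m)$.

**Lemma 7.1.** *For any ideal $\xi$ and any $F:\Sigma^{\Sigma^X}$,*
$$F(\exists n.\,\xi n\land\beta^n)\iff\exists n.\ \xi n\land F\beta^n.$$
*In particular, $(\beta^n)$ is dense, with coefficients $A_n$.*

*Proof.* By Axiom 2.4, the left side is $\exists\ell.\,(\ell\subset\xi)\land F(\exists n\in\ell.\beta^n)$. By (B2), and since $\xi$ is an ideal, this is $\exists\ell.\,\xi(\operatorname{sum}\ell)\land F\beta^{\operatorname{sum}\ell}$, which is the right side. For density, take $\xi\equiv\lambda n.A_n\phi$. ∎

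**Proposition 7.2.** *Taking matrices is a bijection from morphisms $X\to Y$ to abstract matrices. It sends identities to $\prec$ and composition to relational composition. In particular, every basis yields an abstract basis.*

*Proof.* For any $G:\Sigma^Y\to\Sigma^X$, put $\rho_G(n,m)\equiv A_n(G\gamma^m)$. Since $(\gamma^m)$ is dense,
$$A_n(G\psi)\iff\exists m.\ \rho_G(n,m)\land D_m\psi.$$
By (B1), therefore, $\rho_G$ determines $G$. The same formula shows that $\rho_{GG'}=\rho_G\,;\rho_{G'}$, whilst $\rho_{\mathrm{id}}$ is $\prec$ by definition. So $\rho_G$ satisfies (M2). It satisfies (M1) by (B3) and monotonicity.

Conversely, let $\rho$ satisfy (M1) and (M2), and define
$$G\psi\equiv\exists nm.\ \beta^n\land\rho(n,m)\land D_m\psi.$$
By (M2), $G\gamma^m=\exists n.\,\rho(n,m)\land\beta^n$. By (M1), Lemma 7.1 and (M2) again,
$$A_k(G\gamma^m)\iff\exists n.\ (k\prec n)\land\rho(n,m)\iff\rho(k,m).$$
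Thus the maps $G$ correspond bijectively to the relations satisfying (M1) and (M2).

It remains to identify (M3). Density in each of two variables gives
$$A_n(\phi\odot\psi)\iff\exists pq.\ (n\prec p\odot q)\land A_p\phi\land A_q\psi.$$
Hence (M3) for $\rho_G$ is the result of applying $A_n$ to the equations
$$G\bot=\bot,\qquad G\top=\top,\qquad G(\gamma^s\odot\gamma^t)=G\gamma^s\odot G\gamma^t.$$
By (B1) it is equivalent to them. By testing, they say that $G$ is a lattice homomorphism. By Proposition 4.1(a), such maps are exactly the $\Sigma^f$, each for a unique $f$. ∎

**Remark 7.3.** The formula for $G$ is that of [Tay06, §16]. Representing maps by such relations goes back to domain theory [Smy77]. Jung and Sünderhauf do so for stably compact spaces [JS96], and Kawai for continuous lattices and locally compact locales [Kaw21]. Those three papers do not treat the term model.

## 8. Comparing the two models

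**Theorem 8.1** (Taylor). *Interpretation gives an equivalence between the free model $\mathcal S$ of ASD and the category $\mathcal B$ of computably based locally compact locales and computably continuous maps.*

*Proof.* By Propositions 6.1 and 7.2 in $\mathcal S$, the provable abstract bases and matrices are exactly those that come from types with bases and from terms. In particular, provable abstract matrices compose. Together with Proposition 7.2 in $\mathbf{LKLoc}$, this makes $\mathcal B$ a category.

By Proposition 5.3, $\mathcal S$ is equivalent to the category of types equipped with a basis, with all terms as morphisms. Send such a type $X$ to $[\![X]\!]$, with the interpreted basis and the terms for its abstract basis. Send a term $f$ to $[\![f]\!]$, with the term for its matrix. These data are computable by Remark 2.5(b), so this defines a functor to $\mathcal B$.

Let $(g,\rho):[\![X]\!]\to[\![Y]\!]$ be a morphism of $\mathcal B$. By Proposition 7.2 in $\mathcal S$, $\rho$ is the matrix of exactly one $f:X\to Y$. Then $[\![f]\!]$ and $g$ have the same matrix, so they are equal by Proposition 7.2 in $\mathbf{LKLoc}$. The functor is therefore full and faithful.

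Let $Z$ be an object of $\mathcal B$. Proposition 6.1 in $\mathcal S$ gives a type $X$ with the same abstract basis. By Proposition 7.2 in $\mathbf{LKLoc}$, the relation $\prec$ is the matrix of maps $[\![X]\!]\to Z$ and $Z\to[\![X]\!]$. These are mutually inverse in $\mathcal B$, because ${\prec}\,;{\prec}={\prec}$. So the functor is essentially surjective. ∎

The rest of this section concerns conventions (d) and (e) of the Introduction. Remark 17.1 of [Tay06] imports a classical basis on the ground that its rules are true. The calculus needs proofs of them, and we now supply these.

**Proposition 8.2.** *Let $f:X\to Y$ be a computably continuous map between locales with computable bases, with no assumption of provability. After passing to computably equivalent bases, $X$, $Y$ and $f$ have programs that put them in $\mathcal B$. Hence, up to computable homeomorphism, they are the interpretations of two types and a term.*

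The method is to adjoin formal witnesses, as in Skolemisation. De Brecht, Kihara and Selivanov use dummy symbols in a similar way to enumerate continuous domains [dBKS23, Theorem 5].

*Proof.* The rules in Definitions 1.1 and 1.4, for the two bases and the matrix, amount to finitely many implications
$$\alpha(\vec x)\Rightarrow\exists\vec y.\ \kappa(\vec x,\vec y).$$
Here $\alpha$ and $\kappa$ are conjunctions of atomic formulae in $\sqsubseteq,\prec,\rho$, over two sorts of codes. By Proposition 7.2 in $\mathbf{LKLoc}$, these implications are true of the given codes.

Generate *new codes*, and *certificates* for atomic formulae about them, simultaneously as finite trees.

(a) Each old code $n$ gives a new code $\hat n$. New codes are closed under formal operations $0,1,+,\star$.

(b) A rule, new codes $\vec t$ and certificates for $\alpha(\vec t)$ give fresh codes $\vec w$, labelled by these data, and certificates for $\kappa(\vec t,\vec w)$.

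(c) Let $s,t$ be new codes. A finished computation that evaluates $v(s)$ and $v(t)$, and finds that an old relation holds between the values, certifies that relation between $s$ and $t$.

Here $v$ is the following partial recursive function, defined in advance on arbitrary trees. It sends $\hat n$ to $n$ and commutes with the four operations. It sends $\vec w$ to the first tuple $\vec y$ found to satisfy $\kappa(v\vec t,\vec y)$.

Being a code or a certificate is primitive recursive. Number the trees, and let any number that is not a code stand for the formal $0$. Define each new relation by the existence of a certificate. Every rule is then provable, since (b) is a primitive recursive construction of its witnesses and their certificates.

Now argue outside the calculus. Since the old rules are true, induction on trees shows that $v$ is defined on every new code and that every certified formula holds of the values. Clause (c) gives the converse. Thus $v$ is a computable surjection that preserves the operations and both preserves and reflects the relations. Re-indexing the two bases along $v$ gives the required data. The last assertion follows from Theorem 8.1. ∎

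**Corollary 8.3.** *Extend the calculus by the rule that terms with the same interpretation in $\mathbf{LKLoc}$ are equal. Its term model is then equivalent to the category of locales with computable bases and computably continuous maps, with no programs specified and with ordinary equality of maps.*

*Proof.* The type formers are unchanged. Remark 2.5(b) still applies, since the elimination does not inspect how side conditions were proved. So the proof of Theorem 8.1 applies too. Provable equality now means true equality, so each computably continuous map between objects of $\mathcal B$ has exactly one program up to equality. By Proposition 8.2, every locale with a computable basis is computably homeomorphic to such an object. ∎

**Example 8.4.** For $\mathcal S$ itself, provability cannot be omitted from Definition 1.6. The derivable terms $t_0,t_1,\ldots:\mathbb N\to\mathbb N$ can be listed effectively. The function sending $n$ to the successor of $t_n(n)$ is computable, but none of these terms denotes it. So interpretation into the category of Corollary 8.3 is not full.

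Nor is it faithful. The machines whose halting proposition is provably $\bot$ form an r.e. set, whereas those for which it denotes $\bot$ do not.

**Example 8.5.** Exactness cannot be demanded: there is a computable basis that is not computably equivalent to any exact computable one.

Read each number $e$ as a pair of indices, one for a uniformly r.e. sequence of open subsets of $\mathbb R$ and one for an r.e. set $C_e$. Let $U_e$ be the $e$th member of that sequence. Enumerate the bounded rational open intervals whose closures lie in $U_e\setminus\{0\}$, stopping if $e$ appears in $C_e$. Let $W_e$ be their union, and put
$$W\equiv\{(e,x)\mid x\in W_e\},\qquad X\equiv(\mathbb N\times\mathbb R)\setminus W.$$
The space $\mathbb N\times\mathbb R$ has an exact computable basis $(\beta^n)$, consisting of the whole space and the finite unions of bounded rational open intervals in its components. The closed subspace $X$ inherits the computable basis $\beta^n\cap X$, with $A_n\phi\equiv(\beta^n\ll\phi\cup W)$.

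Suppose that $(\gamma^k)$ is an exact computable basis that is computably equivalent to this one. By (B1), $\gamma^k=V_k\cap X$ for uniformly r.e. open sets $V_k$. Given $j$, we can search for a code $k(j)$ such that
$$(j,0)\in\gamma^{k(j)}\ll X\cap\big(\{j\}\times(-1,1)\big).$$
Choose $e$ to index the sequence $\{x\mid(j,x)\in V_{k(j)}\}$ and the set $\{j\mid k(j)\prec k(j)\}$. Then $0\in U_e$ and $\gamma^{k(e)}=\{e\}\times(U_e\setminus W_e)$. By exactness,
$$e\in C_e\iff U_e\setminus W_e\text{ is compact}.$$
If $e\notin C_e$, the enumeration never stops, so $U_e\setminus W_e=\{0\}$ is compact, a contradiction. If $e\in C_e$, it does stop, so $\overline{W_e}$ is a compact subset of $U_e$. Then $U_e=(U_e\setminus W_e)\cup\overline{W_e}$ is a non-empty compact open subset of $\mathbb R$, which is also impossible.

By Proposition 8.2, $X$ is computably homeomorphic to the interpretation of a type. The exact bases therefore account for only a proper part of the free model.

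## References

[dBKS23] M. de Brecht, T. Kihara and V. Selivanov. Ideal presentations and numberings of some classes of effective quasi-Polish spaces. arXiv:2301.08469, 2023.

[Joh82] P. T. Johnstone. *Stone Spaces*. Cambridge University Press, 1982.

[JS96] A. Jung and P. Sünderhauf. On the duality of compact vs. open. *Annals of the New York Academy of Sciences*, 806:214–230, 1996.

[Kaw21] T. Kawai. Predicative theories of continuous lattices. *Logical Methods in Computer Science*, 17(2:22), 2021.

[Sco76] D. S. Scott. Data types as lattices. *SIAM Journal on Computing*, 5:522–587, 1976.

[Smy77] M. B. Smyth. Effectively given domains. *Theoretical Computer Science*, 5:257–274, 1977.

[Tay00] P. Taylor. Geometric and higher order logic in terms of abstract Stone duality. *Theory and Applications of Categories*, 7(15):284–338, 2000.

[Tay02a] P. Taylor. Sober spaces and continuations. *Theory and Applications of Categories*, 10(12):248–300, 2002.

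[Tay02b] P. Taylor. Subspaces in abstract Stone duality. *Theory and Applications of Categories*, 10(13):301–368, 2002.

[Tay06] P. Taylor. Computably based locally compact spaces. *Logical Methods in Computer Science*, 2(1:1):1–70, 2006. arXiv:math/0512110.

[VT04] S. J. Vickers and C. F. Townsend. A universal characterization of the double powerlocale. *Theoretical Computer Science*, 316:297–321, 2004.
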